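# Sharp supersaturation for the butterfly poset

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Bonis, Katona and Swanepoel proved that a family of subsets of $[n]$ larger than the two middle levels contains a *butterfly*: four distinct sets with $A\cup B\subseteq C\cap D$. We prove that an excess of $E$ sets forces at least $E(\lceil n/2\rceil+1)\binom{\lceil n/2\rceil}{2}$ butterflies, for every $n\ge3$ and every $E$, and we find all cases of equality for $n\ge 6$. This bound was previously known for $E\le n/100$. For large $n$ we prove a stronger convex bound, which shows in particular that the three middle levels minimize the number of butterflies among families of their size. Finally, we determine the asymptotic minimum for families of size $c\binom n{\lfloor n/2\rfloor}$, for every fixed non-integer $c>2$.

## 1. Introduction

Throughout,
$$k=\lceil n/2\rceil,\quad w_i=\binom ni,\quad N=w_k,\quad M=w_{k-1},\quad \Sigma_n=N+M,\quad f=(k+1)\binom k2 .$$
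We write $w(X)=w_{|X|}$, and $\subset$ denotes strict inclusion. The *distance* between two sets is the size of their symmetric difference. Let $\mathcal L=\binom{[n]}{k-1}\cup\binom{[n]}k$, so that $|\mathcal L|=\Sigma_n$.

A *butterfly* is a four-element family $\{A,B,C,D\}$ with $A\cup B\subseteq C\cap D$. Its bottom pair $\{A,B\}$ and top pair $\{C,D\}$ are uniquely determined. Let $b(\mathcal F)$ be the number of butterflies in $\mathcal F$, and put
$$b_n(E)=\min\{b(\mathcal F):\mathcal F\subseteq 2^{[n]},\ |\mathcal F|=\Sigma_n+E\}.$$

A *code* is a family whose pairwise distances are at least 4. The largest size of a code in $\binom{[n]}r$ is denoted by $A(n,4,r)$. Graham and Sloane [6] proved that $A(n,4,r)\ge w_r/n$.

### Previous results

De Bonis, Katona and Swanepoel [2] proved that $b(\mathcal F)=0$ implies $|\mathcal F|\le\Sigma_n$ for $n\ge3$, and they found the extremal families. The same bound was later obtained under weaker hypotheses [4, 9, 10].

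To my knowledge, the best quantitative version is due to Patkós [11]. He observed that adding a code of $E$ sets of size $k+1$ to $\mathcal L$ creates exactly $fE$ butterflies. For large $n$ he proved that

- $b_n(E)=fE$ if $E\le n/100$;
- $b_n(E)=(1+o(1))fE$ if $E\le 2^{o(n)}$.

For chains, the exact supersaturation problem was solved by Kleitman [8] and Samotij [12]. For other posets, the results at positive density [1, 5, 7] give orders of magnitude but not sharp constants.

### New results

**Theorem 1.** Let $n\ge3$. Every $\mathcal F\subseteq2^{[n]}$ satisfies
$$b(\mathcal F)\ge f\cdot(|\mathcal F|-\Sigma_n).$$
For $n\ge6$, equality holds if and only if $\mathcal F$ is one of the following, up to permuting $[n]$ and complementing all sets:

(a) $\mathcal L\cup\mathcal E$, where $\mathcal E$ is a possibly empty code whose members have size $k+1$ if $n$ is even, and size $k+1$ or $k-2$ if $n$ is odd;

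(b) for even $n$, the family $\mathcal P=\{X:|X\setminus\{n\}|\in\{k-1,k\}\}$, of size $\Sigma_n+N/(k+1)$.

The case $b(\mathcal F)=0$ is the main theorem of [2]. Theorem 1 extends the range in which $b_n(E)$ is known exactly from $E\le n/100$ to $E\le w_{k+1}/n=\Theta(2^n/n^{3/2})$. For even $n\ge6$ it shows that $b_n(E)=fE$ precisely when $E\le A(n,4,k+1)$ or $E$ is the Catalan number $N/(k+1)$.

For larger $E$ the linear bound can be improved. Define
$$G(t)=\int_0^t\lceil u\rceil\,du,\qquad K=\binom{k+1}2,\qquad \varphi(t)=K\,G(t)-kt\qquad(t\ge0).$$
Thus $G$ is the piecewise linear interpolation of $\binom{t+1}2$ between the integers, and $G$ and $\varphi$ are convex and increasing.

**Theorem 2.** Let $n$ be sufficiently large, let $0\le E\le 2^n-\Sigma_n$, and put $t=(k+1)E/N$. Then
$$b_n(E)\ge N\varphi(t).$$
Equality holds in each of the following ranges:

(i) $0\le E\le A(n,4,k+1)$;

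(ii) $n$ is even and $0\le E-N/(k+1)\le 2A(n-1,4,k+1)$;

(iii) $w_{k+1}-A(n,4,k+1)\le E\le w_{k+1}$.

Moreover, $b_n(E)\le(1+1/t)N\varphi(t)$ whenever $0<E\le w_{k+1}$.

The case $E=w_{k+1}$ says that the three middle levels are exactly optimal. The theorem also gives $b_n(E)=(1+o(1))\,n^4E^2/(64N)$ whenever $nE/N\to\infty$ and $E\le w_{k+1}$.

**Theorem 3.** Fix an integer $h\ge2$ and $0<\varepsilon\le1$. Every $\mathcal F\subseteq 2^{[n]}$ with $|\mathcal F|\ge(h+\varepsilon-o(1))N$ satisfies
$$b(\mathcal F)\ge(1-o(1))\,\varepsilon^2\,\frac{\binom{2h}h-2}{4\,(h!)^2}\Big(\frac n2\Big)^{2h}N .$$
This is attained asymptotically by the $h$ middle levels together with a suitable $\varepsilon$-fraction of the next level.

The proofs average over maximal chains with weights $w(X)$, as in [4]. The idea of balancing chains that meet $\mathcal F$ three times against chains that meet it once appears, for butterfly-free families, in [11].

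## 2. A chain inequality

All random chains are uniformly random maximal chains. Fix a family $\mathcal F$.

Call $X\in\mathcal F$ *upper* if $|X|\ge k$, and *lower* otherwise. Put $i=i(X)=\max(|X|,n-|X|)\ge k$. For upper $X$, the *inner* sets of $X$ are the members of $\mathcal F$ strictly below $X$, and the *outer* sets are those strictly above $X$. For lower $X$, the two words are interchanged.

Take a random chain through $X$. Let $X^+$ be the outer set on the chain nearest to $X$, with $w(X^+)=0$ if there is none. Define
$$x(X)=i\cdot\mathbb P(\text{the chain contains an inner set}),\qquad y(X)=(i+1)\frac{\mathbb E\,w(X^+)}{w_i},$$
$$s(X)=x(X)+y(X)-i .$$
Since $w(X^+)\le w_{i+1}=w_i(n-i)/(i+1)$, we have
$$x\le i,\qquad y\le(n-i)\,\mathbb P(\text{the chain contains an outer set})\le i,\qquad s\le\min(x,y).\tag{1}$$

Let $r$ denote the distance of a set from $X$. The union bound and the identity $w_{i+r}\binom{i+r}r=w_i\binom{n-i}r$ give
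$$x\le\sum_{\text{inner sets}}\frac{i}{\binom ir},\qquad y\le\sum_{\text{outer sets}}\frac{i+1}{\binom{i+r}r}.\tag{2}$$

**Lemma 4.** $\displaystyle |\mathcal F|-\Sigma_n\le\sum_{X\in\mathcal F}\frac{s(X)}{i(X)+1}$.

*Proof.* Every maximal chain $\mathcal C$ satisfies
$$\sum_{X\in\mathcal F\cap\mathcal C}w(X)-\Sigma_n\le\sum_{X\in\mathcal F\cap\mathcal C}\Big(w(X^+)-M\cdot\mathbf 1[\mathcal C\text{ contains no inner set of }X]\Big).\tag{3}$$
Indeed, the sets $X^+$ account for all members of $\mathcal F\cap\mathcal C$ except the smallest upper one and the largest lower one. If both exist, their weights sum to at most $N+M$, and all indicators vanish. If exactly one exists, its weight is at most $N$, and exactly one indicator equals 1. If neither exists, (3) holds strictly.

A random chain contains $X$ with probability $1/w(X)$. Taking expectations in (3) gives
$$|\mathcal F|-\Sigma_n\le\sum_{X\in\mathcal F}\Big(\frac y{i+1}-\frac M{w_i}\Big(1-\frac xi\Big)\Big).$$
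Finally, $M/w_i\ge i/(i+1)$: equality holds if $i=n/2$, and otherwise $w_i\le M$. ∎

We also record an exact count. Suppose that $\mathcal F$ contains level $k$ and lies in levels $k-1,k,k+1$. Then every butterfly has $A\cup B=C\cap D=X$ for some $k$-set $X$. Let $X$ have $a_X$ members of $\mathcal F$ strictly below it and $c_X$ strictly above it. Choosing a bottom pair and a top pair that do not both use $X$, we get
$$b(\mathcal F)=\sum_{|X|=k}\Phi(a_X,c_X),\qquad\text{where }\ \Phi(a,c)=G(a)G(c)-ac.\tag{4}$$
Note that $\Phi(k,t)=\Phi(t,k)=\varphi(t)$.

## 3. The linear bound

For a family $\mathcal A$, let $P(\mathcal A)$ be the number of incomparable pairs in $\mathcal A$ plus half the number of comparable pairs.

**Lemma 5.** Let $\mathcal A$ be a family of nonempty proper subsets of an $m$-set, $m\ge1$. Let $p$ be the probability that a random chain meets $\mathcal A$. Then, for every integer $i\ge m$,
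$$P(\mathcal A)\ge(i-1)(mp-i/2).$$

*Proof.* Increasing $i$ by one changes the right side by $mp-i\le0$. So it suffices to treat $i=m$, that is, to prove $P(\mathcal A)\ge\binom m2(2p-1)$. This is immediate for $m\le2$.

Let $m\ge3$. Suppose $\mathcal A$ has $u$ members of size $1$ or $m-1$, with $R$ comparable pairs among them, and $z$ other members. Let $I$ be the number of incomparable pairs involving at least one of these $z$ members. Then
$$p\le\frac um-\frac R{m(m-1)}+\frac z{\binom m2},\qquad P(\mathcal A)=\binom u2-\frac R2+\frac{uz}2+\frac{z(z-1)}4+\frac I2 .$$
With $r=4-u$, it follows that
$$4\Big(P(\mathcal A)-\binom m2(2p-1)\Big)\ge2(m-u)(m-u-1)+2(R+I)+z(z-1)-2rz.\tag{5}$$

A product of two consecutive integers is nonnegative, so we are done if $z=0$ or $r\le0$. Otherwise $m\ge4$, and we use
$$z(z-1)-2rz=(z-r)(z-r-1)-r(r+1).$$
If $m\ge5$, the first term on the right of (5) is at least $2r(r+1)$, which suffices.

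If $m=4$, the right side of (5) equals $r(r-3)+(z-r)(z-r-1)+2(R+I)$. This can be negative only if $r\in\{1,2\}$, $z\in\{r,r+1\}$ and $R=I=0$. Two 2-sets are incomparable, so then $z=r=1$ and $u=3$. The 2-set is comparable with all three other members. These therefore include a singleton below it and a triple above it, contradicting $R=0$. ∎

*Proof of the inequality in Theorem 1.* First assume $\emptyset,[n]\notin\mathcal F$. If $X\in\mathcal F$ has $a$ inner sets and $c$ outer sets, put
$$\gamma(X)=c\,P(\text{inner sets})+a\,P(\text{outer sets}).$$
The sum $\sum_X\gamma(X)$ counts once each butterfly in which exactly one of the bottom and top pairs is comparable. It counts each 4-chain twice with weight $1/2$, and it counts nothing else. Hence
$$\sum_{X\in\mathcal F}\gamma(X)\le b(\mathcal F).\tag{6}$$

By (2), $x\le a$ and $y\le c$. Write $\alpha_+=\max(\alpha,0)$. By (1) and Lemma 5, applied with $m=i$ and with $m=n-i$,
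$$\gamma(X)\ge(i-1)\big(y\,(x-i/2)_++x\,(y-i/2)_+\big).$$
We claim that the last factor is at least $is/2$. We may assume $s>0$ and, by symmetry, $x>i/2$. If $y\le i/2$, the difference is $(i-x)(i/2-y)\ge0$. If $y>i/2$, it is $2(x-i/2)(y-i/2)\ge0$. Therefore
$$\gamma(X)\ge\binom i2s_+\ge\frac{f\,s}{i+1}.\tag{7}$$
Summing (7) and using (6) and Lemma 4 proves the inequality in this case.

In general, take a counterexample containing as few of $\emptyset,[n]$ as possible. It has $|\mathcal F|>\Sigma_n$, and by complementation we may assume $\emptyset\in\mathcal F$.

If some singleton is missing from $\mathcal F$, replace $\emptyset$ by it (Gerbner's trick, see [2]). The singleton is minimal in the new family, so it occurs only in bottom pairs. Hence $b$ does not increase, a contradiction.

If all singletons are present, $\mathcal F$ has at least $\Sigma_n-n\ge\binom n2$ members of size at least 2. On average, a point lies in at least $n-1$ of them. By convexity, $\mathcal F$ has at least $n\binom{n-1}2\ge f$ butterflies whose bottom pair has the form $\{\emptyset,\{v\}\}$. Deleting $\emptyset$ therefore leaves a counterexample, again a contradiction. ∎

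## 4. The cases of equality

Let $n\ge6$.

**The listed families give equality.** For $\mathcal P$ this follows from (4), since every $k$-set has $\{a_X,c_X\}=\{k,1\}$.

In (a), each member of $\mathcal E$ forms exactly $f$ butterflies with three members of $\mathcal L$. A butterfly cannot contain both a $(k-2)$-set and a $(k+1)$-set, since these would be nested, at distance 3. Two $(k+1)$-sets above two common members of $\mathcal L$ would be at distance 2, and the dual statement holds for $(k-2)$-sets. So no butterfly contains two members of $\mathcal E$.

**Reduction.** Now let $\mathcal F$ give equality, so that $|\mathcal F|\ge\Sigma_n$. For $n\ge6$ we have $\Sigma_n>n+\binom n2$ and $n\binom{n-1}2>f$. By the count at the end of Section 3, $\mathcal F$ cannot contain $\emptyset$ and all singletons, since deleting $\emptyset$ would violate the inequality just proved. The dual statement also holds.

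So if $\emptyset$ or $[n]$ belongs to $\mathcal F$, replacement produces an equality family that avoids both and contains a set of size $1$ or $n-1$. No listed family contains such a set. It therefore suffices to treat the case $\emptyset,[n]\notin\mathcal F$.

Equality in (3), (6) and (7) then gives:

- **(E1)** Equality holds in (3) for every maximal chain.
- **(E2)** In every butterfly, the bottom pair or the top pair is comparable.
- **(E3)** Every $X\in\mathcal F$ has $s\ge0$ and $\gamma=\binom k2s$. If $i>k$, then $s=0$.

**Odd $n$.** By (E1), every maximal chain meets $\mathcal F$. If it contains an upper member, it contains a $k$-set of $\mathcal F$. If it contains a lower member, it contains a $(k-1)$-set of $\mathcal F$. Hence a member of size greater than $k$ has $x=i$, so by (E3) it has $y=0$ and is maximal in $\mathcal F$.

For a $k$-set $X\in\mathcal F$, it also follows that $x$ is the number of $(k-1)$-subsets of $X$ in $\mathcal F$. Suppose $x<k$. Then $1\le k-x\le y\le k-1$, so $x\ge1$.

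- If $x=1$, then $y=k-1$ and $s=0$, while $\gamma>0$.
- If $x\ge2$, the outer sets of $X$ form a chain by (E2). They are all maximal, so there is only one. Thus $y=1$, $x=k-1$ and $s=0$, while again $\gamma>0$.

Both cases contradict (E3). So all $(k-1)$-subsets of $X$ belong to $\mathcal F$. The dual statement holds for $(k-1)$-sets of $\mathcal F$. Since the inclusion graph on $\mathcal L$ is connected, $\mathcal L\subseteq\mathcal F$.

A set of size $j>k$ forms at least $\binom jk\binom k2$ butterflies with three members of $\mathcal L$, and dually. So all additional sets have size $k+1$ or $k-2$, and no two of them lie in a common butterfly. Two such sets at distance at most 3 do form a butterfly with two members of $\mathcal L$. This gives (a).

**Even $n$.** By (E1), $\mathcal F$ contains level $k$. Hence every member outside level $k$ has $x=i$, and by (E3) it has no outer sets. A member of size at most $k-2$ would, by (E1), be an outer set of some $(k-1)$-set of $\mathcal F$. So there is no such member. By complementation, there is also no member of size at least $k+2$.

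For a $k$-set $X$ we now have $x=a$ and $y=c$, where $a=a_X$ and $c=c_X$. By (E2), $\min(a,c)\le1$. By (E3),
$$ac(a+c-2)=k(k-1)(a+c-k).$$
For $c=0$ this gives $a=k$. For $c=1$ the roots are $a=k$ and $a=(k-1)^2>k$. By symmetry, every $k$-set is either *low* ($a=k$, $c\le1$) or *high* ($c=k$, $a\le1$). If only one kind occurs, we have (a) or its complement.

Otherwise there are a low set $X$ and a high set $Y=X-u+v$, with $u\in X$ and $v\notin X$. Call such $(X,Y)$ a *$v$-pair*. Both $X+v$ and $X-u$ belong to $\mathcal F$.

- For $u'\in X-u$, the set $X-u'+v$ is high. Otherwise $Y-u'$ would be a second member below $Y$.
- For $v'\notin X+v$, the set $X-u+v'$ is low. Otherwise $X+v'$ would be a second member above $X$.

Identify the $v$-pair $(X,Y)$ with the edge $\{X,X-u\}$ of the inclusion graph between the $k$-subsets and the $(k-1)$-subsets of $[n]-v$. We have shown that every edge adjacent to a $v$-pair is a $v$-pair. This graph is connected, so all $k$-sets avoiding $v$ are low and all $k$-sets containing $v$ are high.

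Thus $\mathcal F$ contains $\mathcal P$, with $v$ in the role of $n$. Any further set would violate $\min(a,c)\le1$ at some $k$-set. This gives (b) and completes the proof of Theorem 1. ∎

## 5. The convex bound

### 5.1 Constructions

For the three ranges in Theorem 2, use the following families.

- (i) Add a code of $(k+1)$-sets to $\mathcal L$.
- (ii) Add to $\mathcal P$ a code of $(k+1)$-sets avoiding $n$ and a code of $(k-1)$-sets containing $n$. Each code can have any size up to $A(n-1,4,k+1)=A(n-1,4,k-2)$.
- (iii) Remove a code of $(k+1)$-sets from the union of levels $k-1,k,k+1$.

In each case $\{a_X,c_X\}=\{k,t_X\}$, where the integers $t_X$ take at most two consecutive values and have average $t$. So (4) gives $b(\mathcal F)=N\varphi(t)$.

For general $0<E\le w_{k+1}$, add to $\mathcal L$ a uniformly random family of $E$ sets of size $k+1$. Then $\mathbb Ec_X=t$ and $\mathbb E\binom{c_X}2\le t^2/2$. By (4),
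$$\mathbb E\,b(\mathcal F)\le N\Big(\binom k2t+\frac{Kt^2}2\Big).$$
Since $\varphi(t)\ge\binom k2t+Kt(t-1)/2\ge Kt^2/2$, this is at most $(1+1/t)N\varphi(t)$.

### 5.2 Set-up for the lower bound

Let $|\mathcal F|=\Sigma_n+E$, and put $\mathcal F'=\{X\in\mathcal F:3\le|X|\le n-3\}$. In the rest of this section, the notions of Section 2 refer to $\mathcal F'$. All $o(1)$ terms are uniform in the family and in $X$.

Call $X\in\mathcal F'$ *active* if $s(X)>0$. Put $\nu(X)=\min(1,s(X)_+)$.

We use the following experiment, in the spirit of the Caro–Wei argument. Take a random chain. Mark each active set $X$ on it independently with probability $\nu(X)w(X)/N$. If any sets are marked, select one of them uniformly at random.

Conditional on an active set $X$ lying on the chain, let $J$ be the number of other marked sets, and put
$$Q(X)=\mathbb EJ,\qquad\theta(X)=\mathbb E\frac1{1+J}.$$
Then $X$ is selected with probability $\nu(X)\theta(X)/N$. Hence
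$$\Theta:=\sum_{X\text{ active}}\nu(X)\theta(X)\le N.\tag{8}$$
Jensen's inequality and the bound $1/(1+J)\ge1-J/2$ give
$$\frac1\theta-1\le Q\quad\text{always},\qquad\frac1\theta-1\le\frac{2Q}3\quad\text{if }Q\le\frac12.\tag{9}$$

Let every butterfly of $\mathcal F'$ give charge $1/2$ to $A\cup B$ and charge $1/2$ to $C\cap D$. Let $\Gamma(X)$ be the total charge received by $X$. The next lemma says that an active set which shares its chains with other active sets receives correspondingly more charge.

### 5.3 The local inequality

**Lemma 6.** For large $n$, every active $X$ satisfies $\Gamma(X)\ge K\,G(s)/\theta-ks$.

*Proof.* We treat an upper set $X$, of size $i$. The lower case is the same with inclusions reversed.

For either side of $X$, let $d,e,z$ be the numbers of members of $\mathcal F'$ on that side at distance $1$, $2$ and at least $3$, respectively. Put
$$a=d+e+z,\qquad\delta=\frac{2e}{i-1}+\frac zi,\qquad\xi=\min(i,d+\delta).$$
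We use the subscript 1 for the inner side and 2 for the outer side.

Inner sets have distance at most $i-3$ from $X$. So (1) and (2) give $x\le\xi_1$ and $y\le\xi_2$. Hence
$$\xi_1+\xi_2\ge i+s,\qquad\text{and}\qquad 0<\xi\le a\ \text{ on each side}.\tag{10}$$

*Step 1: $Q\le\delta_1+\delta_2$.* Condition on $X$ lying on the chain.

An inner set at distance $r$ lies on the chain with probability $1/\binom ir$. Let $Y$ be an inner set at distance 1. Whether $Y$ is upper or lower, (1) shows that $\nu(Y)$ is at most $|Y|$ times the probability that a random chain through $Y$ meets $\mathcal F'$ below $Y$. Thus
$$\nu(Y)\le\sum_{Z\in\mathcal F',\,Z\subset Y}\frac{i-1}{\binom{i-1}{r-1}},\qquad r=|X\setminus Z|.$$
Each $Z$ lies below at most $r$ such sets $Y$. So the expected number of marked inner sets is at most
$$\sum_{\text{inner},\ r\ge2}\bigg(\frac1{\binom ir}+\frac ri\cdot\frac{i-1}{\binom{i-1}{r-1}}\bigg)=\sum_{\text{inner},\ r\ge2}\frac i{\binom ir}\le\delta_1 .$$

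An outer set $Y$ at distance $r$ lies on the chain and is marked with probability at most $\nu(Y)/\binom{i+r}r$. For $r=1$ we bound $\nu(Y)\le y(Y)$ by (2). In the same way, the expected number of marked outer sets is at most
$$\sum_{\text{outer},\ r\ge2}\bigg(\frac1{\binom{i+r}r}+\frac r{i+1}\cdot\frac{i+2}{\binom{i+r}{r-1}}\bigg)=\sum_{\text{outer},\ r\ge2}\frac{i+3}{\binom{i+r}r}\le\delta_2 .$$

*Step 2: estimates on one side.* Let $U_1$ be the number of pairs with union $X$ among $X$ and its inner sets. Let $U_2$ be the number of pairs with intersection $X$ among $X$ and its outer sets. Counting as for (4),
$$\Gamma(X)=\tfrac12\big(U_1G(a_2)+G(a_1)U_2\big)-a_1a_2.\tag{11}$$
On each side, define $u$ and $v$ by $U=(1+u)G(\xi)$ and $G(a)=(1+v)G(\xi)$. We claim that
$$u,v\ge0,\qquad u+v\ge(1-o(1))\big(2\delta+\delta^2/5\big).\tag{12}$$

We have $G(a)-G(\xi)\ge(a^2-\xi^2)/2$ and $G(\xi)\le\xi(i+1)/2$. Also $\delta\le2(e+z)/(i-1)$, so $a-\xi\ge(1-o(1))(e+z)$. Therefore
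$$v\ge\frac{2(a-\xi)+(a-\xi)^2/i}{i+1}\ge(1-o(1))\Big(\frac{2(e+z)}i+\frac{\delta^2}4\Big).\tag{13}$$

A pair is counted by $U$ exactly when the differences of its two members from $X$ are disjoint. A 2-element difference meets at most two 1-element differences and at most $2i$ 2-element differences, including itself. Hence
$$U\ge G(d)+z+e\max(1,d-1)+\tfrac12e(e-2i)_+ .$$
Put $\xi'=\min(i,d+2e/(i-1))$. The slope of $G$ on $[0,i]$ is at most $i$, so
$$G(\xi)\le G(\xi')+z\le G(d)+\frac{2e\lceil\xi'\rceil}{i-1}+z.$$
It follows that
$$U-G(\xi)\ge e\Big(\max(1,d-1)+\frac{(e-2i)_+}2-\frac{2\lceil\xi'\rceil}{i-1}\Big).$$
If $e\ge10i$, the last factor is positive. If $e<10i$, then $\lceil\xi'\rceil\le d+O(1)$, and the factor is at least $(1-o(1))\max(1,d-1)$. In both cases $u\ge0$.

If $\delta\ge20$, then $\delta+\delta^2/4\ge2\delta+\delta^2/5$, and (12) follows from (13).

If $\delta<20$, then $e<10i$ and $\xi\le\min(i,d+20)$. This implies
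$$G(\xi)\le(1+o(1))\,\frac i2\,\max(1,d-1).$$
Indeed, for $d\le n^{1/3}$ the left side is $o(n)$, and for $d>n^{1/3}$ we use $G(\xi)\le(d+20)(i+1)/2$. Thus $u\ge(1-o(1))\,2e/i$. Adding (13) proves (12).

*Step 3: combining the sides.* Put $H=G(\xi_1)G(\xi_2)$. Then (11) reads $\Gamma(X)=H+\Delta-a_1a_2$, where
$$\Delta=\tfrac12H\,(u_1+v_1+u_2+v_2+u_1v_2+v_1u_2).$$
Suppose $\xi_1\ge\xi_2$; the other case is symmetric. By (10), $\xi_1>i/2$. We have
$$a_1-\xi_1\le\frac{v_1G(\xi_1)}{\xi_1},\qquad a_2\le U_2,\qquad\xi_1\le\frac{2G(\xi_1)}{\xi_1},\qquad a_2-\xi_2\le v_2G(\xi_2).$$
Consequently,
$$a_1a_2-\xi_1\xi_2=(a_1-\xi_1)a_2+\xi_1(a_2-\xi_2)\le\frac H{\xi_1}\big(v_1(1+u_2)+2v_2\big)\le\frac{8\Delta}i .$$
Now (12), Step 1 and (9) give, for large $n$,
$$\Gamma(X)\ge\Phi(\xi_1,\xi_2)+(1-o(1))\Big(Q+\frac{Q^2}{20}\Big)H\ge\Phi(\xi_1,\xi_2)+\Big(\frac1\theta-1\Big)H.\tag{14}$$

It remains to bound $\Phi(\xi_1,\xi_2)$ and $H$. For integers $0\le a,c\le i$ we have
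$$\Phi(a,c)=\tfrac14ac\,(ac+a+c-3)\ge0.$$
If $r=a+c-i\ge1$, then $(i-a)(i-c)\ge0$ gives $ac\ge ir\ge kr$, and also $a+c\ge k+r$. So $\Phi(a,c)\ge\Phi(k,r)=\varphi(r)$. In all cases, $\Phi(a,c)\ge\varphi((a+c-i)_+)$.

Round $\xi_1$ and $\xi_2$ independently at random to neighbouring integers, preserving their means. This preserves the mean of $\Phi$. Jensen's inequality and (10) then give $\Phi(\xi_1,\xi_2)\ge\varphi(s)$. Likewise $\xi_1\xi_2\ge i(\xi_1+\xi_2-i)\ge ks$, so $H\ge\varphi(s)+ks=KG(s)$. Substituting both bounds in (14) proves the lemma. ∎

### 5.4 Proof of the lower bound in Theorem 2

For $t\le1$ we have $N\varphi(t)=fE$, and Theorem 1 applies. So let $j=\lfloor t\rfloor\ge1$, and put
$$\mu=K(j+1)-k>0,\qquad\Pi=K\,G(j)\ge1.$$
By convexity, $\varphi(\tau)\ge\mu\tau-\Pi$ for all $\tau\ge0$, with equality at $\tau=t$.

The function $G(\tau)/\tau^2$ is nonincreasing, because $2G(\tau)-\tau G'(\tau)=m(\tau-m+1)\ge0$ on each interval $(m-1,m)$. Also $G(s)=\nu G(s/\nu)$. Hence $G(s)/\theta\ge\nu\theta\,G(s/(\nu\theta))$, and Lemma 6 gives
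$$\Gamma(X)\ge\nu\theta\,\varphi\Big(\frac s{\nu\theta}\Big)\ge\mu s-\Pi\nu\theta .$$
Summing over active $X$ and applying Lemma 4 to $\mathcal F'$, we obtain
$$b(\mathcal F')\ge\mu(k+1)(|\mathcal F'|-\Sigma_n)-\Pi\Theta=N\varphi(t)+\Pi(N-\Theta)-\mu(k+1)|\mathcal F\setminus\mathcal F'|.\tag{15}$$
If $\mathcal F=\mathcal F'$, we are done by (8).

Otherwise we may assume that $\mathcal F$ contains a set $Z$ with $|Z|\le2$, by complementing $\mathcal F$ at the outset if necessary. Let $\Theta_Z$ be the part of the sum (8) over sets $X\supset Z$.

By (1), every active $X$ has sets $A,D\in\mathcal F'$ with $A\subset X\subset D$. If $Z\subset X$, then $\{Z,A,X,D\}$ is a butterfly, and it determines $X$. Hence
$$b(\mathcal F)-b(\mathcal F')\ge\Theta_Z.$$

Next, $(\Theta-\Theta_Z)/N$ is the probability that the experiment selects a set not containing $Z$. This requires one of two events:

- some set of size less than $n/3$ is marked, which has probability at most $\sum_{r<n/3}w_r/N=o(1)$;
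- the set of size $\lceil n/3\rceil$ on the chain does not contain $Z$, which has probability at most $8/9+o(1)$.

Thus $\Theta-\Theta_Z\le0.9N$.

Finally, $t\le(k+1)(n+1)$ and $|\mathcal F\setminus\mathcal F'|=O(n^2)$, so the last term of (15) is at most $n^{O(1)}$ in absolute value. Therefore
$$b(\mathcal F)-N\varphi(t)\ge\Theta_Z+(N-\Theta)-n^{O(1)}\ge N/10-n^{O(1)}>0 .$$
This completes the proof of Theorem 2. ∎

## 6. Proof of Theorem 3

For $1\le r\le h-1$ put
$$B_r=\frac{(n/2)^{2h}}{4\,(r!)^2((h-r)!)^2}.$$
By Vandermonde's identity, the bound in Theorem 3 equals $(1-o(1))\,\varepsilon^2N\sum_rB_r$.

**Construction.** Consider butterflies in $h+1$ consecutive levels around the middle, and write $X=A\cup B$ and $Y=C\cap D$. There are $O(1)$ choices for the sizes of these six sets. For each choice, the number of butterflies is at most
$$N\,n^{|C|+|D|-|A|-|B|-|Y\setminus X|}.$$
This is $O(n^{2h-1}N)$ unless $A,B$ lie in the bottom level, $C,D$ lie in the top level, and $X=Y$. There are $(1+o(1))B_rN$ butterflies of this kind with $X$ lying $r$ levels above the bottom. If we keep a random $\varepsilon$-fraction of the top level, each survives with probability $(1+o(1))\varepsilon^2$. So some choice attains the bound.

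**Lower bound.** We may assume $b(\mathcal F)=O(n^{2h}N)$. Call a set *central* if its size is within $n^{2/3}$ of $n/2$. Only $o(N)$ sets are not central. So we may also assume that all members of $\mathcal F$ are central and that $|\mathcal F|=(h+\varepsilon+o(1))N$. Below, $X$ and $Y$ range over all central sets, not only members of $\mathcal F$.

Put $\omega(X)=w(X)/N\le1$. Changing the size of a central set by at most $h$ changes $\omega$ by a factor $1+o(1)$. Let $a_r(X)$ and $c_r(X)$ be the numbers of members of $\mathcal F$ at distance $r$ below and above $X$, respectively.

Give each pair $A\subset D$ in $\mathcal F$ the weight $\min(\omega(A),\omega(D))$. Let $\Lambda_r$ be the expected total weight of such pairs at distance $r$ on a random chain.

*Step 1: $\sum_{r>h}\Lambda_r=o(1)$.* Put $m=\lfloor n/3\rfloor$. For a pair $A\subset D$ on the chain at distance greater than $h$, let $X$ be the successor of $A$ on the chain.

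First consider pairs with $a_1(X)=1$. Given the part of the chain from such an $X$ upwards, the predecessor of $X$ lies in $\mathcal F$ with probability at most $1/m$. Bounding the weight by $\omega(D)$, these pairs contribute at most $(2n^{2/3}/m)\,|\mathcal F|/N=o(1)$ in total.

For the other pairs, bound the weight by $2\omega(X)$. Their contribution to $\Lambda_r$ is at most
$$\frac2{N\,m\binom m{r-1}}\sum_{X:\ a_1(X)\ge2}a_1(X)\,c_{r-1}(X).$$
In this sum, the terms with $c_{r-1}(X)=1$ add up to at most $n|\mathcal F|$. The squares of the remaining terms add up to at most
$$16\sum_X\binom{a_1(X)}2\binom{c_{r-1}(X)}2\le16\,b(\mathcal F),$$
since two sets at distance 1 below $X$ have union $X$. By Cauchy–Schwarz, these terms add up to at most $4(2^nb(\mathcal F))^{1/2}=O(n^{h+1/4}N)$. Finally,
$$\sum_{h<r\le2n^{2/3}}\frac1{m\binom m{r-1}}=O(n^{-h-1}),$$
which completes Step 1.

*Step 2: $\Lambda_h\ge\varepsilon-o(1)$.* Fix a chain and $\tau\in(0,1)$. Suppose the chain contains $\ell$ members of $\mathcal F$ with $\omega\ge\tau$. Pairing the $j$th of them with the $(j+h)$th gives at least $\ell-h$ pairs at distance at least $h$ and of weight at least $\tau$. Integrating over $\tau$ and taking expectations,
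$$\sum_{r\ge h}\Lambda_r\ge|\mathcal F|/N-h.$$
Now apply Step 1.

*Step 3: a second moment.* Fix $1\le r\le h-1$, and put
$$p(X)=\frac{a_r(X)}{\binom{|X|}r},\qquad q(X)=\frac{c_{h-r}(X)}{\binom{n-|X|}{h-r}},\qquad S=\sum_{X\text{ on the chain}}\omega(X)p(X)q(X).$$
Given $X$, the parts of the chain below and above $X$ are independent. So $\mathbb ES=(1+o(1))\Lambda_h\ge\varepsilon-o(1)$.

In $S^2$, the product of the terms belonging to $X\subset Y$ is at most $\min(\omega(X),\omega(Y))\,p(X)q(Y)$. Given $X$ and $Y$, the number $p(X)q(Y)$ is the probability that the sets of sizes $|X|-r$ and $|Y|+h-r$ on the chain both belong to $\mathcal F$. Their distance exceeds $h$. By Step 1, these cross terms have total expectation $o(1)$. Hence
$$\frac1N\sum_Xp(X)^2q(X)^2\ge\mathbb ES^2-o(1)\ge\varepsilon^2-o(1).\tag{16}$$

Among the pairs of sets at distance $r$ below $X$, all but $O(n^{2r-1})$ have union $X$. The dual statement holds above $X$. Consider the butterflies with $A\cup B=C\cap D=X$, bottom pair at distance $r$ from $X$, and top pair at distance $h-r$ from $X$. Their number is therefore at least
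$$\frac14\binom{|X|}r^2\binom{n-|X|}{h-r}^2\Big(p(X)^2q(X)^2-O(1/n)\Big).$$
The factor before the last parenthesis is $(1+o(1))B_r$, uniformly in $X$. Since $2^n/n=o(N)$, summing over $X$ and using (16) gives at least $(\varepsilon^2-o(1))B_rN$ butterflies. Different pairs $(X,r)$ give different butterflies, so summing over $r$ proves Theorem 3. ∎

**Remark.** We do not determine $b_n(E)$ exactly for every $E$. By Theorem 1, for even $n\ge6$ and $E<N/(k+1)$, deciding whether $b_n(E)=fE$ is equivalent to deciding whether $A(n,4,k+1)\ge E$. This is an open problem on constant weight codes; see [3, 6].
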